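# Continuity for infinitely degenerate elliptic equations: a short proof using rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the continuity theorem of Korobenko, Rios, Sawyer and Shen for inhomogeneous infinitely degenerate elliptic equations in the plane. It uses two test functions and one-variable calculus. It also removes the Dini condition on the drift and allows stronger degeneracies. An independent last section gives a short proof of their abstract continuity theorem, again without the Dini condition.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be a bounded domain, and let $A\ge0$ be a symmetric matrix function with $\sqrt A$ bounded and Lipschitz. Put
$$D=\sqrt A\,\nabla,\qquad W=\{u\in L^2(\Omega):Du\in L^2(\Omega)\},$$
with derivatives taken in the sense of distributions. We consider
$$-\operatorname{div}\mathcal A(\cdot,u)\nabla u=\phi_0-\operatorname{div}(\sqrt A\,\phi_1),\qquad \phi_0,\phi_1\in L^2_{\rm loc},$$
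where $\mathcal A$ is a symmetric Carathéodory matrix with $\lambda A\le\mathcal A\le\Lambda A$ and $0<\lambda\le\Lambda$.

Given a weak solution $u\in W$, write $\mathcal A(\cdot,u)=\sqrt A\,a\sqrt A$, with $a$ measurable and $\lambda I\le a\le\Lambda I$. The equation then says
$$\int aDu\cdot Dw=\int(\phi_0w+\phi_1\cdot Dw)\qquad\text{for all }w\in\operatorname{Lip}_c(\Omega).\tag{1}$$

For $m>1$, let $\Phi_m$ be the Young function that is linear on $[0,e^{2^m}]$ and satisfies
$$\Phi_m(e^T)=\exp\big((T^{1/m}+1)^m\big)\qquad(T\ge2^m).$$
Let $\Phi_m^*$ be its convex conjugate. A function $G$ belongs to $L^{\Phi_m^*}_{\rm loc}$ if, on each compact set, $\Phi_m^*(|G|/c)$ is integrable for some $c>0$. This is a vector space containing $L^\infty_{\rm loc}$.

**Theorem 1.** *Let $d=2$ and $A(x,y)=\operatorname{diag}(1,f(x)^2)$, where $f$ is even, Lipschitz, and positive away from $0$. Suppose that $f$ is $C^1$ for small $x>0$ and*
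$$0\le\frac{xf'(x)}{f(x)}=o\Big(\log\log\frac1x\Big)\qquad(x\downarrow0).\tag{2}$$
*Suppose that $G:=|\phi_0|+|\phi_1|^2\in L^{\Phi_m^*}_{\rm loc}(\Omega)$ for some $m>1$. Then every weak solution $u\in W$ has a representative that is continuous in $\Omega$.*

### Previous results

The main theorem of Korobenko, Rios, Sawyer and Shen [1, Theorem 1.1] has the same conclusion under the following assumptions:

- Near $0$, $f$ equals $f_{k,\sigma}(x)=|x|^{(\log^{(k)}(1/|x|))^\sigma}$, where $\log^{(k)}$ is the $k$-fold logarithm, $k\ge3$ and $\sigma>0$.
- $\phi_0\in L^{\Phi_m^*}_{\rm loc}$, with $m>2$, and with $\sigma m(m-1)<1$ if $k=3$.
- $\phi_1$ is locally bounded and vanishes at a Dini rate as $x\to0$.

For $f=f_{k,\sigma}$ and $k\ge2$, differentiation gives
$$xf'(x)/f(x)=(1+o(1))\big(\log^{(k)}(1/x)\big)^\sigma.$$
So (2) holds for all $k\ge3$ and $\sigma>0$, and Theorem 1 contains their theorem in full.

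The proof in [1] rests on two other works. It takes volume estimates and a Poincaré inequality for Carnot–Carathéodory balls from [3]. It takes an Orlicz–Sobolev inequality and an Orlicz version of Moser iteration from [2]. It then passes through a Bombieri–Giusti lemma, a half-Harnack inequality and an abstract continuity theorem.

Two less technical approaches are known, but neither gives the full theorem.

- The De Giorgi argument of [3, 4] covers $f_{3,\sigma}$ with $\sigma<1$, for homogeneous equations. It still needs the Poincaré and Orlicz–Sobolev inequalities on metric balls. (As recorded in [5], an earlier Moser argument by the same authors covered this range with a scalar right-hand side.)
- The trace method of Korobenko and Sawyer [5] allows much more degenerate $f$. It gives continuity only when the coefficients are independent of $y$ and $u$.

### What is new

Section 2 is the entire proof of Theorem 1. It uses no metric balls, Orlicz–Sobolev inequality, Moser iteration or Bombieri–Giusti lemma. It does not quote the De Giorgi–Nash–Moser theorem either.

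The plan is as follows. At scale $e^{-n}$, the maximum principle holds with error $n^{-2}$. On the boundary of one well-chosen rectangle, Harnack's inequality holds with constant $n$. Continuity follows because $\sum n^{-2}$ converges and $\sum n^{-1}$ diverges.

The statement is also stronger than that of [1]. It allows every $\sigma>0$ when $k=3$, every $\sigma<1$ when $k=2$, and every $m>1$. The drift $\phi_1$ need not vanish on the axis, or even be bounded.

Section 3 proves the abstract theorem [1, Theorem 3.3], including its quantitative estimate, under fewer hypotheses. It is not needed for Theorem 1. We do not revisit the Monge–Ampère application in [1].

The individual devices are classical. Combining a maximum principle with estimates on well-chosen curves goes back to Lebesgue; see [6, 7] for nonuniformly elliptic equations, and [5] for local boundedness in the present setting. The logarithmic test function is Moser's [8], and the level-set arguments follow De Giorgi [9] and Stampacchia [10]. Lemma 1 adapts the familiar proof of the Gagliardo–Nirenberg inequality.

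## 2. Proof of Theorem 1

It suffices to show that the essential oscillation of $u$ tends to zero at every point. The essential limit of $u$ is then a continuous function that agrees with $u$ at its Lebesgue points.

We may assume that the point is the origin. On the axis $x=0$, translate in $y$. Near a point off the axis, (1) is an equation of the same form with $f\equiv1$: replace $a$ by $\sqrt A\,a\sqrt A$ and $\phi_1$ by $\sqrt A\,\phi_1$, and adjust $\lambda,\Lambda$. Since $f\equiv1$ satisfies (2), we may then translate in both variables.

Fix a square $U=(-r_0,r_0)^2\Subset\Omega$ so small that $f$ is $C^1$ and nondecreasing on $(0,r_0)$. Below, $\|\cdot\|$ is the $L^2$ norm, and $C$ depends only on $\lambda,\Lambda$.

### 2.1. Preliminaries

**The hypotheses.** Fix $\theta\in(1-1/m,1)$. For all large $T$,
$$f(e^{-T})\ge T^{-T},\tag{3}$$
$$\int_EG\le e^{-T+T^\theta}\qquad\text{whenever }E\subset U,\ |E|\le e^{-T}.\tag{4}$$
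To get (3), integrate (2). To get (4), integrate Young's inequality $e^TG/c\le\Phi_m^*(G/c)+\Phi_m(e^T)$ over $E$, and use $e^{-T}\Phi_m(e^T)=\exp O(T^{1-1/m})$.

**Calculus on lines.** Off the axis, a function $w\in W$ is locally in $H^1$. It therefore has a representative there that is locally absolutely continuous on almost every horizontal and vertical line. Since $w_x\in L^2$ across the axis, almost every horizontal restriction extends absolutely continuously across $x=0$. We always use this representative.

Conversely, an $L^2$ function with this absolute continuity and with $w_x,fw_y\in L^2$ belongs to $W$, by integration by parts on lines. So the usual product, chain and truncation rules hold.

Every compactly supported $w\in W$ is allowed in (1). Indeed, mollification in $y$ commutes with $D$, so it approximates $w$ in $W$ by compactly supported $H^1$ functions. These in turn are limits of smooth test functions.

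Call a closed rectangle $Q\subset U$, with sides parallel to the axes, *good* if $u$ is absolutely continuous on its four sides. If $Q$ is good and $t\ge\max_{\partial Q}u$, then $(u-t)_+\mathbf 1_Q$ is absolutely continuous on almost every horizontal and vertical line. Hence it is a test function.

### 2.2. A maximum principle

**Lemma 1.** *Let $0<s<r_0$. Suppose that $w\in W$ has compact support in $U$, and that $E=\{w\ne0\}$ satisfies $|E|\le s^2f(s)$. Then $\|w\|\le3s\|Dw\|$.*

*Proof.* Put
$$p(y)=\int|ww_x|\,dx,\qquad q(x)=\int|ww_y|\,dy,\qquad I=\|w\|\,\|Dw\|.$$
Integrating the derivative of $w^2$ from both ends of a line gives $w^2\le p(y)$ and $w^2\le q(x)$ almost everywhere. Also, $\int p\,dy\le I$ and $\int_{|x|>s}q\,dx\le I/f(s)$. By Cauchy–Schwarz,
$$\|w\|^2\le\iint_{|x|\le s}p+\iint_{E\cap\{|x|>s\}}\sqrt{pq}\ \le\ 2sI+\frac{|E|^{1/2}I}{f(s)^{1/2}}\le3sI.\qquad\square$$

**Lemma 2.** *For all large integers $n$, every good rectangle $Q$ with $|Q|\le e^{-n}$ satisfies*
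$$\min_{\partial Q}u-n^{-2}\le u\le\max_{\partial Q}u+n^{-2}\qquad\text{a.e. in }Q.$$

*Proof.* By symmetry it suffices to prove the upper bound. For $j\ge n$ put
$$t_j=\max_{\partial Q}u+n^{-2}-j^{-2},\qquad E_j=Q\cap\{u>t_j\}.$$
We show by induction that $|E_j|\le e^{-j}$; letting $j\to\infty$ then proves the lemma. The case $j=n$ holds by assumption.

Suppose $|E_j|\le e^{-j}$. Let $d_j=t_{j+1}-t_j$, so that $j^{-3}\le d_j\le1$. Test (1) with
$$w=\min\{(u-t_j)_+,d_j\}\,\mathbf 1_Q.$$
This gives $\lambda\|Dw\|^2\le\int_{E_j}(|\phi_0|+|\phi_1||Dw|)$. By Young's inequality and (4),
$$\|Dw\|^2\le C\int_{E_j}G\le Ce^{-j+j^\theta}.$$

Take $s=e^{-j^\theta}$. Since $\theta<1$ and $j$ is large, (3) gives
$$s^2f(s)\ge\exp(-2j^\theta-j^\theta\log j)\ge e^{-j}.$$
So Lemma 1 applies. As $w=d_j$ on $E_{j+1}$,
$$|E_{j+1}|\le j^6\|w\|^2\le9j^6s^2\|Dw\|^2\le Cj^6e^{-j^\theta}e^{-j}\le e^{-j-1},$$
provided $n$ is large enough. $\square$

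The origin lies in the interior of arbitrarily small good rectangles. So Lemma 2 shows, in particular, that $u$ is essentially bounded near the origin.

### 2.3. Harnack's inequality on the boundary of a rectangle

For large $n$ write $r=e^{-n}$ and $h=rf(r)$, and set
$$P_n=[-r,r]\times[-h,h],\qquad\alpha_n=\operatorname*{ess\,inf}_{P_n}u,\qquad\beta_n=\operatorname*{ess\,sup}_{P_n}u.$$
Since $f$ is nondecreasing, the dilate $2P_n$ lies in the interior of $P_{n-1}$. Its area is $16r^2f(r)\le e^{-n}$.

**Lemma 3.** *Let $n$ be large and $v=u-\alpha_{n-1}+n^{-2}$. There is a good rectangle $Q$ with $P_n\subset Q\subset2P_n$ and*
$$\max_{\partial Q}v\le n\min_{\partial Q}v.$$

*Proof.* We use a collar thin enough that $f$ varies across it by only a bounded factor. Put
$$N=2+\max_{r\le x\le2r}\frac{xf'(x)}{f(x)},\qquad\delta=\frac rN.$$
By (2), $N=o(\log n)$. On $[r,2r]$ we have $(\log f)'\le1/\delta$, so $f(x)\le e^2f(r)$ for $|x|\le r+2\delta$.

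Let $\psi(x,y)=\chi(x)\eta(y)$ be the product of two trapezoidal cutoffs:

- $\chi=1$ for $|x|\le r+\delta$, and $\chi=0$ for $|x|\ge r+2\delta$;
- $\eta=1$ for $|y|\le3h/2$, and $\eta=0$ for $|y|\ge2h$.

Then $\psi$ is supported in $2P_n$, and
$$\int|D\psi|^2\le C\Big(\frac h\delta+\frac{f(r)^2r}{h}\Big)\le CNf(r).\tag{5}$$

The data are negligible at this scale. Write $|2P_n|=e^{-T}$. By (3), $n\le T\le2n+n\log n$, so $T^\theta\le n$ for large $n$. Thus (4) gives
$$n^4\int_{2P_n}G\le n^4e^n|2P_n|=16n^4e^{-n}f(r)\le f(r).\tag{6}$$

We have $v\ge n^{-2}$ a.e. in $P_{n-1}$. Put $g=\log v$ and test (1) with $\psi^2/v$:
$$\int\psi^2aDg\cdot Dg=2\int\psi\,aDg\cdot D\psi-\int\frac{\psi^2\phi_0}{v}-\int\frac{\phi_1}{v}\cdot(2\psi D\psi-\psi^2Dg).$$
Young's inequality, (5) and (6) yield
$$\int\psi^2\big(g_x^2+f^2g_y^2\big)\le C\int|D\psi|^2+Cn^4\int_{2P_n}G\le CNf(r).\tag{7}$$

Now consider the rectangles $Q=[-x_0,x_0]\times[-y_0,y_0]$ with $r<x_0<r+\delta$ and $h<y_0<3h/2$. For almost all $x_0$ and $y_0$, the rectangle is good and $v\ge n^{-2}$ on $\partial Q$. Moreover $\psi=1$ on $Q$, and $f(x_0)\ge f(r)$. By (7) and Fubini's theorem, we can choose $x_0,y_0$ so that
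$$\int_{\text{horizontal sides}}g_x^2\,dx\le\frac{CNf(r)}h=\frac{CN}r,\qquad\int_{\text{vertical sides}}g_y^2\,dy\le\frac{CNf(r)}{\delta f(r)^2}=\frac{CN^2}h.$$
The horizontal sides have length at most $3r$, and the vertical sides at most $3h$. By Cauchy–Schwarz,
$$\operatorname*{osc}_{\partial Q}\,\log v\le C\sqrt N+CN\le\log n$$
for large $n$. $\square$

### 2.4. Conclusion

Apply Lemma 2 to the rectangle given by Lemma 3. Since $P_n\subset Q$,
$$\beta_n-\alpha_n\le\beta_n-\alpha_{n-1}\le\max_{\partial Q}v\le n\min_{\partial Q}v\le n\big(\alpha_n-\alpha_{n-1}+2n^{-2}\big).$$
Divide by $n$ and sum over large $n$. The sequence $\alpha_n$ is bounded and nondecreasing, so
$$\sum_n\frac{\beta_n-\alpha_n}{n}<\infty.$$
The oscillations $\beta_n-\alpha_n$ are nonincreasing, and the harmonic series diverges. Hence $\beta_n-\alpha_n\to0$. Each $P_n$ is a neighbourhood of the origin, so Theorem 1 is proved. $\blacksquare$

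## 3. The abstract continuity theorem

We return to (1) in any dimension. Fix a metric that is continuous for the Euclidean topology. Let $B_\rho$ denote its balls about a fixed point, and assume $B_{R_0}\Subset\Omega$ with $R_0\le1$. Write $\langle w\rangle_\rho$ for the average of $w$ over $B_\rho$.

Assume the following for all radii in $(0,R_0]$.

- **(C)** If $\rho<\rho'$, there is $\psi\in\operatorname{Lip}_c(B_{\rho'})$ with $0\le\psi\le1$, $\psi=1$ on $B_\rho$, and $|D\psi|\le C_c/(\rho'-\rho)$.
- **(P)** For Lipschitz $w$, $\ \langle|w-\langle w\rangle_\rho|\rangle_\rho\le C_P\,\rho\,\langle|Dw|\rangle_\rho$.
- **(S)** For a fixed $m\ge2$ and a function $\varphi(\rho)\ge\rho$, every $w\in\operatorname{Lip}_c(B_\rho)$ satisfies $\Phi_m^{-1}\big(\langle\Phi_m(|w|)\rangle_\rho\big)\le\varphi(\rho)\langle|Dw|\rangle_\rho$.
- **(N)** For a finite nondecreasing function $\mathcal N$, every $w\in\operatorname{Lip}_c(B_\rho)$ satisfies $\big|\int(\phi_0w+\phi_1\cdot Dw)\big|\le\mathcal N(\rho)\int|Dw|$.

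All of these are hypotheses of [1, Theorem 3.3]. In this section $C$ depends only on $\lambda,\Lambda,m,C_c,C_P$, and $\omega(\rho)$ is the essential oscillation of $u$ on $B_\rho$.

**Theorem 2.** *Let $u\in W$ solve (1), and let $0<R<R_0$ and $0<\delta\le R/4$. Then $\omega(R)<\infty$ and*
$$\omega(R-2\delta)\le\Big(1-\frac\varepsilon2\Big)\omega(R)+\delta\mathcal N(R),\qquad\varepsilon=\exp\big(-e^{C\Theta^2}\big),\quad\Theta=\log\frac{\varphi(R)}\delta.\tag{8}$$

**Deduction of [1, Theorem 3.3].** That theorem also assumes a function $0<\delta(\rho)\le\rho/4$, with $\delta(\rho)/\rho$ nondecreasing, such that $\Theta(\rho)=\log(\varphi(\rho)/\delta(\rho))$ satisfies
$$\sum_j\exp\big(-Ke^{K\Theta(\tau^jR)^m}\big)=\infty\qquad(K\ge1,\ 0<\tau<1,\ 0<R\le R_0).$$
Fix $R<R_0$, and put $\tau=1-2\delta(R)/R$, $\rho_j=\tau^jR$ and $\omega_j=\omega(\rho_j)$. Then $\rho_{j+1}\le\rho_j-2\delta(\rho_j)$, so (8) gives
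$$\omega_{j+1}\le(1-\varepsilon_j/2)\,\omega_j+\rho_j\mathcal N(\rho_j),\qquad\varepsilon_j=\exp\big(-e^{C\Theta(\rho_j)^2}\big).$$
Since $\Theta>1$ and $m\ge2$, we have $\sum\varepsilon_j=\infty$. Summing the recurrence gives
$$\tfrac12\sum_j\varepsilon_j\omega_j\le\omega_0+\mathcal N(R_0)\sum_j\rho_j<\infty.$$
Hence the nonincreasing sequence $\omega_j$ tends to $0$. Iterating the recurrence gives
$$\omega_n\le e^{-\frac12\sum_{j<n}\varepsilon_j}\,\omega_0+\sum_{j<n}\rho_j\mathcal N(\rho_j)\,e^{-\frac12\sum_{j<i<n}\varepsilon_i}.$$
This is the quantitative estimate of [1], improved by the factor $\rho_j$ and by $\Theta^2$ in place of $\Theta^m$. The Dini condition and the condition on volumes of balls assumed there are not needed.

**Proof of Theorem 2.** Following Moser [8], we prove one supremum bound and apply it to both $u$ and a logarithm.

We use Friedrichs' classical theorem [11]: when $\sqrt A$ is Lipschitz, the mollifications $w_\epsilon$ of $w\in W$ satisfy $Dw_\epsilon\to Dw$ in $L^2_{\rm loc}$. This justifies the product and chain rules, and the use of functions in $W$ in place of Lipschitz functions below.

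Let $R\le R_0$ and $0<\delta\le R/4$. Normalize the measure so that $|B_R|=1$, and write $\Phi=\Phi_m$.

*Step 1: functions with small support.* Suppose that $w\in W$ has compact support in $B_R$, and that $|\{w\ne0\}|\le e^{-T}$ with $T\ge2^{m+1}$. We claim that
$$\|w\|\le C\varphi(R)e^{-\sqrt T}\|Dw\|.\tag{9}$$

For $S\ge2^m$ we have $\Phi(e^S)\ge e^{S+2\sqrt S}$. Take $S=T/2$. Since $\Phi(t)/t$ is nondecreasing,
$$t\le e^{T/2}+e^{-\sqrt T}\Phi(t)\qquad(t\ge0).$$
Let $c>2\varphi(R)\|w\|\|Dw\|$. Hypothesis (S), with mollification and Fatou's lemma, gives $\int\Phi(w^2/c)\le\Phi(1)$. Put $t=w^2/c$ and integrate over $\{w\ne0\}$:
$$\|w\|^2/c\le e^{-T/2}+\Phi(1)e^{-\sqrt T}\le Ce^{-\sqrt T}.$$
Letting $c$ decrease to its lower bound proves (9).

*Step 2: a supremum bound.* Suppose that $g,Dg\in L^2(B_R)$ and
$$\int aDg\cdot D\zeta\le\int\Big(\frac{|D\zeta|}\delta+\frac\zeta{\lambda\delta^2}\Big)\qquad\text{for }0\le\zeta\in\operatorname{Lip}_c(B_R).\tag{10}$$
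We claim that, for $\delta<\rho\le R$,
$$\operatorname*{ess\,sup}_{B_{\rho-\delta}}g\le e^{C\Theta^2}\big(1+\|g_+\|_{L^2(B_\rho)}\big).\tag{11}$$

Let $J=C_1\Theta^2$, with $C_1\ge2^{m+1}$ to be chosen, and let $H=e^{J+1}(1+\|g_+\|_{L^2(B_\rho)})$. For $j\ge1$ put
$$r_j=\rho-\delta+\frac\delta j,\qquad t_j=H\Big(1-\frac1j\Big),\qquad Y_j=H^{-2}\int_{B_{r_j}}(g-t_j)_+^2.$$
We show by induction that $Y_j\le e^{-2(J+j)}$. This holds for $j=1$.

Assume it for $j$. By Chebyshev's inequality, $E=B_{r_j}\cap\{g>t_{j+1}\}$ satisfies
$$|E|\le4j^4Y_j\le e^{-(J+j)}.$$
Let $\psi$ be the cutoff from (C) for the radii $r_{j+1}<r_j$, and let $z=(g-t_{j+1})_+$. Taking $\zeta=\psi^2z$ in (10) and using Young's inequality gives
$$\|D(\psi z)\|^2\le Cj^4\delta^{-2}\int_E(1+z^2)\le Cj^8\delta^{-2}H^2Y_j.$$
Apply (9) to $\psi z$, and use $2\sqrt{J+j}\ge\sqrt J+\sqrt j$:
$$Y_{j+1}\le Cj^8e^{2\Theta-2\sqrt{J+j}}\,Y_j\le Ce^{2\Theta-\sqrt J}\,Y_j\le e^{-2}Y_j,$$
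if $C_1$ is large enough. This completes the induction. Thus $g\le H$ a.e. in $B_{\rho-\delta}$, which proves (11).

*Step 3: boundedness.* Let $\kappa>\delta\mathcal N(R)$. By (N), both $u/\kappa$ and $-u/\kappa$ satisfy (10). Taking $R=\rho=R_0$ and $\delta$ arbitrarily small shows that $u$ is essentially bounded on every smaller ball.

*Step 4: oscillation.* Now let $R<R_0$ and $\kappa>\delta\mathcal N(R)$. We may assume that $\omega=\omega(R)>0$. After changing the signs of $u$ and the data if necessary, we have $u-\operatorname{ess\,inf}_{B_R}u\ge\omega/2$ on at least half of $B'=B_{R-\delta}$. Set
$$v=u-\operatorname*{ess\,inf}_{B_R}u+\kappa,\qquad g=\log\frac\omega{2v}.$$

For $0\le\zeta\in\operatorname{Lip}_c(B_R)$, test (1) with $\zeta/v$. Since $D(\zeta/v)=(D\zeta+\zeta Dg)/v$ and $\mathcal N(R)/v\le1/\delta$, we obtain
$$\int aDg\cdot D\zeta+\lambda\int\zeta|Dg|^2\le\frac1\delta\int\big(|D\zeta|+\zeta|Dg|\big).\tag{12}$$
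By Young's inequality, $g$ satisfies (10). Taking $\zeta=\psi^2$ in (12), with $\psi$ the cutoff for the radii $R-\delta<R$, also gives $\|Dg\|_{L^2(B')}\le C/\delta$.

The function $g_+^2$ vanishes on at least half of $B'$. Hence (P) gives
$$\int_{B'}g_+^2\le2\int_{B'}\big|g_+^2-\langle g_+^2\rangle_{R-\delta}\big|\le4C_PR\int_{B'}g_+|Dg|.$$
Therefore $\|g_+\|_{L^2(B')}\le CR/\delta\le Ce^\Theta$.

By (11) with $\rho=R-\delta$, we get $g\le e^{C\Theta^2}$ a.e. in $B_{R-2\delta}$. That is, $v\ge\varepsilon\omega/2$ there, so
$$\omega(R-2\delta)\le(1-\varepsilon/2)\,\omega+\kappa.$$
Letting $\kappa\downarrow\delta\mathcal N(R)$ proves (8). $\blacksquare$
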